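\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage{mathptmx}
\usepackage[margin=1.15in]{geometry}
\def\R{\mathbb{R}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{theorem}[thm]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of stabilization for the full ARKS model]{A short proof of global stabilization for the full attraction-repulsion Keller-Segel system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the fully parabolic attraction-repulsion Keller-Segel (ARKS) system
\begin{equation*}
\begin{cases}
u_t=\Delta u-\nabla\cdot(\chi u\nabla v)+\nabla\cdot(\xi u\nabla w),\\
v_t=D_1\Delta v+\alpha u-\beta v,\\
w_t=D_2\Delta w+\gamma u-\delta w
\end{cases}
\end{equation*}
with no-flux boundary conditions in a smooth bounded planar domain. Jin and Wang proved that if $\frac{\xi\gamma}{\chi\alpha}\geq\max\{\frac{D_1}{D_2},\frac{D_2}{D_1},\frac{\beta}{\delta},\frac{\delta}{\beta}\}$, then solutions with large data are global and bounded and converge to a constant state. We give a short proof of this theorem which requires no Lyapunov function for the coupled system. The parameter condition says that the linear response of $\xi w-\chi v$ to $u$ has nonnegative real part at every frequency. Plancherel's theorem and the entropy identity then give a single weighted space-time estimate, from which both boundedness and convergence follow. The convergence is shown to be exponential in the whole parameter regime, including the borderline cases for which Jin and Wang gave no rate.
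\end{abstract}

\subjclass[2020]{35A01, 35B40, 35K57, 35Q92, 92C17}
\keywords{Chemotaxis, attraction-repulsion, global stability, exponential decay, Plancherel theorem}

\maketitle

\section{Introduction}

In a model of Alzheimer's disease due to Luca et al.\ \cite{Luca}, microglia of density $u$ secrete an attractant $v$ and a repellent $w$ and move in response to both. The fully parabolic form of this attraction-repulsion Keller-Segel (ARKS) model is
\begin{equation}\label{sys}
\begin{cases}
u_t=\Delta u-\nabla\cdot(\chi u\nabla v)+\nabla\cdot(\xi u\nabla w), &x\in \Omega,\ t>0,\\
v_t=D_1\Delta v+\alpha u-\beta v,& x\in \Omega,\ t>0,\\
w_t=D_2\Delta w+\gamma u-\delta w, &x\in \Omega,\ t>0,\\
\frac{\partial u}{\partial \nu}=\frac{\partial v}{\partial \nu}=\frac{\partial w}{\partial \nu}=0,&x\in \partial\Omega,\ t>0,\\
(u,v,w)(x,0)=(u_0,v_0,w_0)(x),& x\in \Omega.
\end{cases}
\end{equation}
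Here $\Omega\subset\R^2$ is a bounded domain with smooth boundary and outward normal $\nu$, and the parameters $D_1,D_2,\chi,\xi,\alpha,\beta,\gamma,\delta$ are positive.

Taken separately, the two signals have opposite effects. For $\xi=0$ one recovers the classical Keller-Segel system, whose solutions are bounded for small mass \cite{NSY} and may be unbounded for large mass \cite{HWa}; see also the survey \cite{BBTW}. For $\chi=0$ one obtains the repulsive system, whose solutions in two dimensions are global and converge to constants \cite{CLM}. In both cases the analysis rests on a Lyapunov function.

For the combined model, Tao and Wang \cite{TW} identified the role of the sign of $\xi\gamma-\chi\alpha$ and introduced the variable
\begin{equation}\label{s}
s=\xi w-\chi v,\qquad\text{for which}\qquad u_t=\Delta u+\nabla\cdot(u\nabla s).
\end{equation}
When $D_1=D_2$, the function $s$ solves a convenient parabolic equation. If moreover repulsion dominates, this leads to bounded solutions for large data, as shown in \cite{TW} for $\beta=\delta$ and in \cite{Jin,LT} for $\beta\neq\delta$. Convergence was obtained in \cite{TW} for $\beta=\delta$, and in \cite{LM,LMW,LMZ} for $\beta\ne\delta$ under restrictions on the mass.

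The case $D_1\neq D_2$ was first treated by Jin and Wang \cite{JW}. They found a Lyapunov function made of the entropy of $u$ and a quadratic form in $(\nabla v,\nabla w)$, and deduced boundedness and convergence under the condition
\begin{equation}\label{cond}
\frac{\xi\gamma}{\chi\alpha}\geq \max\Big\{\frac{D_1}{D_2},\frac{D_2}{D_1},\frac{\beta}{\delta},\frac{\delta}{\beta}\Big\}.
\end{equation}
They obtained an exponential rate when in addition $\frac{\xi\gamma}{\chi\alpha}>\max\{\frac\beta\delta,\frac\delta\beta\}$. Their proof, the only one known to us, has three stages. Boundedness is derived from the Lyapunov function through a logarithmic Gagliardo-Nirenberg inequality, third-order estimates for $v$ and $w$, and an $L^p$-to-$L^\infty$ criterion. Convergence is then proved by contradiction using uniform H\"older estimates. The rate needs a further analysis of quadratic forms, the Csisz\'ar-Kullback-Pinsker inequality, and a second passage to $L^\infty$.

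The aim of this paper is to replace these three stages by one estimate. We prove the theorem of \cite{JW} in the following slightly stronger form.

\begin{theorem}\label{main}
Let $\Omega\subset\R^2$ be a bounded domain with smooth boundary, let $u_0,v_0,w_0\in W^{1,\infty}(\Omega)$ be nonnegative, and assume \eqref{cond}. Then \eqref{sys} has a unique classical solution
\[
(u,v,w)\in[C^0(\bar\Omega\times[0,\infty))\cap C^{2,1}(\bar\Omega\times(0,\infty))]^3 .
\]
Moreover, with $\bar u_0=\frac1{|\Omega|}\int_\Omega u_0$, there are constants $C,\sigma>0$ such that
\begin{equation}\label{decay}
\|u(\cdot,t)-\bar u_0\|_{L^\infty}+\Big\|v(\cdot,t)-\frac\alpha\beta\bar u_0\Big\|_{L^\infty}+\Big\|w(\cdot,t)-\frac\gamma\delta\bar u_0\Big\|_{L^\infty}\leq Ce^{-\sigma t}
\end{equation}
for all $t>0$. In particular, the solution is uniformly bounded.
\end{theorem}

\begin{remark}
No strict inequality is needed for \eqref{decay}. The proof also makes no distinction of cases. In particular it covers $\xi\gamma=\chi\alpha$, where the entropy term of the Lyapunov function in \cite{JW} vanishes.
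\end{remark}

\noindent\textbf{Outline of proof}: The entropy of $u$ satisfies
\begin{equation}\label{ent}
\frac{d}{dt}\int_\Omega u\ln\frac{u}{\bar u_0}+\int_\Omega\frac{|\nabla u|^2}{u}=\int_\Omega(u-\bar u_0)\Delta s .
\end{equation}
In two dimensions the dissipation controls $\|u-\bar u_0\|_{L^2}^2$. We do not try to write the right-hand side as a time derivative plus a dissipation. Instead we integrate it in time and use that $\Delta s$ depends \emph{linearly} on $u$, up to a term coming from $v_0$ and $w_0$. On a Neumann eigenfunction with eigenvalue $\lambda$, and at time frequency $\omega$, the map $u\mapsto\Delta s$ is multiplication by
\begin{equation}\label{symbol}
\frac{\chi\alpha\lambda}{D_1\lambda+\beta+i\omega}-\frac{\xi\gamma\lambda}{D_2\lambda+\delta+i\omega}.
\end{equation}
This multiplier is bounded, and \eqref{cond} makes its real part nonpositive. Plancherel's theorem, applied with a small exponential weight, therefore yields
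\begin{equation}\label{key}
\int_0^{T_{\max}}e^{2\sigma t}\Big(\|u-\bar u_0\|_{L^2}^2+\|\Delta s\|_{L^2}^2\Big)dt<\infty,
\end{equation}
where $T_{\max}$ is the maximal existence time. Gronwall's inequality then bounds $u$ in $L^6$ and gives decay in $L^2$. Inserting these facts into the variation-of-constants formulas gives global existence and \eqref{decay} together.

\medskip

Several of the ideas are borrowed. The theorem and the condition \eqref{cond} are due to \cite{JW}, and the variable $s$ to \cite{TW}. Reading off the sign of a memory term from its Fourier transform is classical for Volterra equations \cite{NS} and, together with exponential weighting, in the theory of passive feedback systems \cite{DV}. The passage from a space-time $L^2$ bound on the Laplacian of the signal to $L^p$ bounds on $u$ follows the treatment of the repulsive system in \cite{CLM}. The embedding $W^{1,1}\hookrightarrow L^2$ has long been used in planar chemotaxis problems, see \cite{JL}. Our contribution is to recognize \eqref{cond} as a frequency condition and to base the whole proof on \eqref{key}.

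\section{Some basic inequalities}

We write $\bar\varphi=\frac1{|\Omega|}\int_\Omega\varphi$, and $c_1,c_2,\dots$ denote positive constants independent of time. Let $(e_j)_{j\geq0}$ be a real orthonormal basis of $L^2(\Omega)$ consisting of Neumann eigenfunctions of $-\Delta$, with eigenvalues $0=\lambda_0<\lambda_1\leq\lambda_2\leq\cdots$. Since $\Omega\subset\R^2$, the Sobolev-Poincar\'e inequality provides $C_S=C_S(\Omega)>0$ such that
\begin{equation}\label{SP}
\|\varphi-\bar\varphi\|_{L^2}\leq C_S\|\nabla\varphi\|_{L^1}\qquad\text{for all }\varphi\in W^{1,1}(\Omega).
\end{equation}

\begin{lemma}\label{basic}
If $\varphi\in C^1(\bar\Omega)$ is positive and $p\geq1$, then
\begin{equation}\label{SPp}
\big\|\varphi^p-\overline{\varphi^p}\big\|_{L^2}^2\leq p^2C_S^2\int_\Omega\varphi^p\int_\Omega\varphi^{p-2}|\nabla\varphi|^2
\end{equation}
and
\begin{equation}\label{Hb}
0\leq\int_\Omega\varphi\ln\frac{\varphi}{\bar\varphi}\leq\frac1{\bar\varphi}\|\varphi-\bar\varphi\|_{L^2}^2 .
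\end{equation}
\end{lemma}

\begin{proof}
For \eqref{SPp}, apply \eqref{SP} to $\varphi^p$ and use the Cauchy-Schwarz inequality. For \eqref{Hb}, integrate $z-1\leq z\ln z\leq(z-1)+(z-1)^2$ with $z=\varphi/\bar\varphi$.
\end{proof}

The Neumann heat semigroup $(e^{t\Delta})_{t\geq0}$ is a contraction on $L^\infty(\Omega)$. We also use the following special cases of its standard $L^p$-$L^q$ estimates, see \cite[Lemma 1.3]{Win} and \cite[Lemma 2.1]{Cao}.

\begin{lemma}\label{heat}
There is $C=C(\Omega)>0$ such that, for all $t>0$, $\varphi\in W^{1,6}(\Omega)$ and $\psi\in L^2(\Omega)$,
\begin{gather}
\|e^{t\Delta}(\varphi-\bar\varphi)\|_{L^\infty}\leq Ce^{-\lambda_1t}\|\varphi-\bar\varphi\|_{L^\infty},\label{h1}\\
\|\nabla e^{t\Delta}\varphi\|_{L^6}\leq C\|\nabla\varphi\|_{L^6},\qquad
\|\nabla e^{t\Delta}\psi\|_{L^6}\leq C(1+t^{-\frac56})\|\psi\|_{L^2}.\label{h2}
\end{gather}
Moreover, for $F\in C^1(\bar\Omega;\R^2)$ with $F\cdot\nu=0$ on $\partial\Omega$,
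\begin{equation}\label{h3}
\|e^{t\Delta}\nabla\cdot F\|_{L^\infty}\leq C(1+t^{-\frac56})e^{-\lambda_1t}\|F\|_{L^3},
\end{equation}
so that $e^{t\Delta}\nabla\cdot$ extends to $L^3(\Omega;\R^2)$ with the same bound.
\end{lemma}

\section{Local existence and a frequency estimate}

\subsection{Local existence}
The variation-of-constants formulas for \eqref{sys} can be written as
\begin{align}
u(t)-\bar u_0&=e^{t\Delta}(u_0-\bar u_0)+\int_0^te^{(t-\tau)\Delta}\nabla\cdot(u\nabla s)(\tau)\,d\tau,\label{Du}\\
v(t)-\tfrac\alpha\beta\bar u_0&=e^{t(D_1\Delta-\beta)}\big(v_0-\tfrac\alpha\beta\bar u_0\big)+\alpha\int_0^te^{(t-\tau)(D_1\Delta-\beta)}(u(\tau)-\bar u_0)\,d\tau,\label{Dv}
\end{align}
together with the analogue of \eqref{Dv} for $w$, in which $(D_2,\gamma,\delta)$ replaces $(D_1,\alpha,\beta)$. We recall the standard local theory, which does not involve \eqref{cond}.

\begin{lemma}\label{local}
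Let $u_0,v_0,w_0\in W^{1,\infty}(\Omega)$ be nonnegative. Then \eqref{sys} has a unique maximal solution in $[C^0(\bar\Omega\times[0,T_{\max}))\cap C^{2,1}(\bar\Omega\times(0,T_{\max}))]^3$, where $T_{\max}\in(0,\infty]$. It is nonnegative and satisfies \eqref{Du}, \eqref{Dv} and
\[
\int_\Omega u(\cdot,t)=m:=\int_\Omega u_0 .
\]
If $m>0$, then $u>0$ in $\bar\Omega\times(0,T_{\max})$. If $T_{\max}<\infty$, then
\begin{equation}\label{ext}
\limsup_{t\nearrow T_{\max}}\big(\|u(\cdot,t)\|_{L^\infty}+\|\nabla v(\cdot,t)\|_{L^6}+\|\nabla w(\cdot,t)\|_{L^6}\big)=\infty .
\end{equation}
\end{lemma}

\begin{proof}
This is the usual fixed point argument, see \cite[Theorem 3.1]{HWi}, \cite{TW} and \cite[Lemma 3.1]{BBTW}. Given $u\in C^0(\bar\Omega\times[0,T])$ with $T\leq1$, define $v$ and $w$ by \eqref{Dv} and its analogue, and insert them into the right-hand side of \eqref{Du}. By \eqref{h2}, \eqref{h3} and $\|u\nabla s\|_{L^3}\leq|\Omega|^{1/6}\|u\|_{L^\infty}\|\nabla s\|_{L^6}$, the resulting map is a contraction on the ball of any radius $R\geq\|u_0\|_{L^\infty}+1$, provided $T$ is small in terms of $R+\|\nabla v_0\|_{L^6}+\|\nabla w_0\|_{L^6}$. This gives a local solution and \eqref{ext}. Parabolic regularity makes the solution classical, the maximum principle gives the signs, and integration of the first equation gives the mass identity. Any solution in the stated class satisfies \eqref{Dv} and its analogue, hence has $\nabla s\in L^\infty(0,T;L^6)$ by \eqref{h2}, and hence satisfies \eqref{Du}. Uniqueness follows.
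\end{proof}

\subsection{Frequency estimate}
For $0\leq\sigma<\min\{\beta,\delta\}$ we put
\begin{equation}\label{eps}
\kappa_\sigma=\max\Big\{\frac{D_1}{D_2},\frac{D_2}{D_1},\frac{\beta-\sigma}{\delta-\sigma},\frac{\delta-\sigma}{\beta-\sigma}\Big\},\qquad
\varepsilon_\sigma=\frac1{D_1}\Big(\chi\alpha-\frac{\xi\gamma}{\kappa_\sigma}\Big)_+ .
\end{equation}
Then $\varepsilon_\sigma$ is continuous in $\sigma$, and \eqref{cond} says exactly that $\varepsilon_0=0$. We set
\[
f=e^{\sigma t}(u-\bar u_0),\qquad g=e^{\sigma t}\Delta s,
\]
and denote by $\|\cdot\|_T$ the norm of $L^2(\Omega\times(0,T))$. The next lemma uses only the two linear equations of \eqref{sys} and the conservation of mass.

\begin{lemma}\label{freq}
Let $0\leq\sigma<\min\{\beta,\delta\}$ and $0<T<T_{\max}$. Then
\begin{equation}\label{fg}
\|g\|_T\leq K\|f\|_T+M\qquad\text{and}\qquad\int_0^T\!\!\int_\Omega fg\leq\varepsilon_\sigma\|f\|_T^2+M\|f\|_T,
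\end{equation}
where $K=\frac{\chi\alpha}{D_1}+\frac{\xi\gamma}{D_2}$ and $M=\big(\frac{\chi^2}{D_1}\|\nabla v_0\|_{L^2}^2+\frac{\xi^2}{D_2}\|\nabla w_0\|_{L^2}^2\big)^{1/2}$.
\end{lemma}

\begin{proof}
For $t\in(0,T)$, let $f_j,g_j,V_j,W_j$ be the coefficients of $f,g,e^{\sigma t}v,e^{\sigma t}w$ in the basis $(e_j)$. Since $f$ and $g$ have mean zero, only $j\geq1$ contributes to \eqref{fg}. For such $j$ put
\[
a_j=D_1\lambda_j+\beta-\sigma,\qquad b_j=D_2\lambda_j+\delta-\sigma .
\]
Testing the second and third equations of \eqref{sys} with $e_j$ gives
\[
V_j'+a_jV_j=\alpha f_j,\qquad W_j'+b_jW_j=\gamma f_j,\qquad g_j=\lambda_j(\chi V_j-\xi W_j).
\]
Extend $f_j$ by zero outside $(0,T)$. Solving the two ODEs, we find $g_j=h_j+k_j*f_j$ on $(0,T)$, where
\[
h_j(t)=\lambda_j\big(\chi V_j(0)e^{-a_jt}-\xi W_j(0)e^{-b_jt}\big),\qquad
k_j(t)=\lambda_j\big(\chi\alpha e^{-a_jt}-\xi\gamma e^{-b_jt}\big)\mathbf 1_{\{t>0\}} .
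\]
Because $a_j\geq D_1\lambda_j$ and $b_j\geq D_2\lambda_j$, the contribution of the initial data satisfies
\begin{equation}\label{hj}
\sum_{j\geq1}\int_0^\infty h_j^2\,dt\leq\sum_{j\geq1}\lambda_j\Big(\frac{\chi^2}{D_1}V_j(0)^2+\frac{\xi^2}{D_2}W_j(0)^2\Big)=M^2 .
\end{equation}
For the same reason the Fourier transform
\[
\hat k_j(\omega)=\int_\R k_j(t)e^{-i\omega t}dt=\frac{\chi\alpha\lambda_j}{a_j+i\omega}-\frac{\xi\gamma\lambda_j}{b_j+i\omega}
\]
satisfies $|\hat k_j|\leq K$. By the definition of $\kappa_\sigma$ we have $b_j\leq\kappa_\sigma a_j$ and $1/b_j\leq\kappa_\sigma/a_j$. Therefore
\[
\operatorname{Re}\hat k_j(\omega)=\frac{\chi\alpha\lambda_j}{a_j+\omega^2/a_j}-\frac{\xi\gamma\lambda_j}{b_j+\omega^2/b_j}
\leq\Big(\chi\alpha-\frac{\xi\gamma}{\kappa_\sigma}\Big)\frac{\lambda_j}{a_j+\omega^2/a_j}\leq\varepsilon_\sigma .
\]
Plancherel's theorem now gives $\|k_j*f_j\|_{L^2(\R)}\leq K\|f_j\|_{L^2(\R)}$ and, since $f_j$ is real and vanishes outside $(0,T)$,
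\[
\int_0^Tf_j\,(k_j*f_j)\,dt=\frac1{2\pi}\int_\R\operatorname{Re}\hat k_j\,|\hat f_j|^2\,d\omega\leq\varepsilon_\sigma\|f_j\|_{L^2(\R)}^2 .
\]
Summing over $j$ and using \eqref{hj} with the triangle and Cauchy-Schwarz inequalities, we obtain \eqref{fg}.
\end{proof}

\section{Proof of Theorem \ref{main}}

In the next three lemmas we assume \eqref{cond} and $m>0$. Since $\varepsilon_\sigma\to\varepsilon_0=0$ as $\sigma\to0$, we can fix $\sigma$ such that
\begin{equation}\label{sigma}
0<\sigma<\min\{\beta,\delta,\lambda_1\}\qquad\text{and}\qquad\eta:=\frac1{C_S^2m}-\frac{2\sigma}{\bar u_0}-\varepsilon_\sigma>0 .
\end{equation}

\subsection{Boundedness of solutions}
We start with the weighted estimate \eqref{key}.

\begin{lemma}\label{weighted}
The functions $f$ and $g$ belong to $L^2(\Omega\times(0,T_{\max}))$.
\end{lemma}

\begin{proof}
The entropy $H(t)=\int_\Omega u\ln\frac u{\bar u_0}$ is continuous on $[0,T_{\max})$. Testing the equation in \eqref{s} with $\ln\frac u{\bar u_0}$ gives, for $t>0$,
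\[
H'+\int_\Omega\frac{|\nabla u|^2}{u}=-\int_\Omega\nabla u\cdot\nabla s=\int_\Omega(u-\bar u_0)\Delta s ,
\]
which is \eqref{ent}. By \eqref{SPp} with $p=1$ and by \eqref{Hb},
\[
\frac{d}{dt}\big(e^{2\sigma t}H\big)+\Big(\frac1{C_S^2m}-\frac{2\sigma}{\bar u_0}\Big)\|f\|_{L^2}^2\leq\int_\Omega fg .
\]
We integrate over $(0,T)$ with $T<T_{\max}$, and use $H(T)\geq0$ and Lemma \ref{freq}. This yields
\[
\eta\|f\|_T^2\leq H(0)+M\|f\|_T .
\]
As $\|f\|_T$ is finite, it is bounded independently of $T$. By \eqref{fg}, so is $\|g\|_T$.
\end{proof}

\begin{lemma}\label{Lp}
There is $C>0$ such that for all $t\in(0,T_{\max})$,
\begin{equation}\label{L62}
\|u(\cdot,t)\|_{L^6}\leq C\qquad\text{and}\qquad\|u(\cdot,t)-\bar u_0\|_{L^2}\leq Ce^{-\sigma t}.
\end{equation}
\end{lemma}

\begin{proof}
Let $p\geq2$ and $J=\int_\Omega u^{p-2}|\nabla u|^2$. We test the equation in \eqref{s} with $pu^{p-1}$, and use $\int_\Omega\Delta s=0$, \eqref{SPp} and Young's inequality to get
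\begin{equation}\label{dLp}
\begin{split}
\frac{d}{dt}\int_\Omega u^p&=-p(p-1)J+(p-1)\int_\Omega\big(u^p-\overline{u^p}\big)\Delta s\\
&\leq p(p-1)\Big(-J+C_S\|\Delta s\|_{L^2}\Big(\int_\Omega u^p\Big)^{\frac12}J^{\frac12}\Big)\\
&\leq\frac{p(p-1)C_S^2}{4}\,\|\Delta s\|_{L^2}^2\int_\Omega u^p .
\end{split}
\end{equation}
By Lemma \ref{weighted}, $\|\Delta s\|_{L^2}^2$ is integrable over $(0,T_{\max})$. Gronwall's inequality thus bounds $\|u\|_{L^p}$ uniformly in time, in particular for $p=2$ and $p=6$.

Next, $\|u-\bar u_0\|_{L^2}^2$ differs from $\int_\Omega u^2$ by a constant. Hence \eqref{dLp} with $p=2$ gives
\[
\frac{d}{dt}\|f\|_{L^2}^2=2\sigma\|f\|_{L^2}^2+e^{2\sigma t}\frac{d}{dt}\int_\Omega u^2\leq2\sigma\|f\|_{L^2}^2+c_1\|g\|_{L^2}^2 .
\]
The right-hand side is integrable over $(0,T_{\max})$ by Lemma \ref{weighted}. So $\|f(\cdot,t)\|_{L^2}$ is bounded, which is the second assertion.
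\end{proof}

\subsection{Convergence and decay rate}

\begin{lemma}\label{Linf}
There is $C>0$ such that \eqref{decay} holds for all $t\in(0,T_{\max})$, together with
\begin{equation}\label{grad}
\|\nabla v(\cdot,t)\|_{L^6}+\|\nabla w(\cdot,t)\|_{L^6}\leq Ce^{-\sigma t}.
\end{equation}
\end{lemma}

\begin{proof}
For $\mu\in\{\beta,\delta,\lambda_1\}$ we have $\mu>\sigma$, and therefore
\begin{equation}\label{conv}
\int_0^t\big(1+(t-\tau)^{-\frac56}\big)e^{-\mu(t-\tau)}e^{-\sigma\tau}d\tau\leq e^{-\sigma t}\int_0^\infty(1+r^{-\frac56})e^{-(\mu-\sigma)r}dr\leq c_1e^{-\sigma t}.
\end{equation}
Taking the gradient in \eqref{Dv} and using \eqref{h2} and the second estimate in \eqref{L62}, we find
\[
\|\nabla v(\cdot,t)\|_{L^6}\leq c_2e^{-\beta t}+c_2\int_0^t\big(1+(t-\tau)^{-\frac56}\big)e^{-\beta(t-\tau)}e^{-\sigma\tau}d\tau\leq c_3e^{-\sigma t}.
\]
The same argument applies to $w$, so \eqref{grad} holds. With the first estimate in \eqref{L62}, this implies $\|u\nabla s\|_{L^3}\leq\|u\|_{L^6}\|\nabla s\|_{L^6}\leq c_4e^{-\sigma t}$. Hence \eqref{Du}, \eqref{h1} and \eqref{h3} give
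\[
\|u(\cdot,t)-\bar u_0\|_{L^\infty}\leq c_5e^{-\lambda_1t}+c_5\int_0^t\big(1+(t-\tau)^{-\frac56}\big)e^{-\lambda_1(t-\tau)}e^{-\sigma\tau}d\tau\leq c_6e^{-\sigma t}.
\]
Finally, \eqref{Dv} and the $L^\infty$-contractivity of the heat semigroup yield
\[
\Big\|v(\cdot,t)-\frac\alpha\beta\bar u_0\Big\|_{L^\infty}\leq c_7e^{-\beta t}+\alpha c_6\int_0^te^{-\beta(t-\tau)}e^{-\sigma\tau}d\tau\leq c_8e^{-\sigma t},
\]
and likewise for $w$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
If $m=0$, then $u\equiv0$, the solution is global, and \eqref{decay} is immediate from \eqref{Dv} and its analogue for $w$. If $m>0$, Lemma \ref{Linf} rules out \eqref{ext}. Thus the unique solution of Lemma \ref{local} is global, and it satisfies \eqref{decay} for all $t>0$. \qed

\begin{remark}
Condition \eqref{cond} was used only to choose $\sigma$ in \eqref{sigma}, and this is possible whenever $\varepsilon_0C_S^2m<1$. The same proof therefore gives all conclusions of Theorem \ref{main} under the weaker hypothesis
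\[
\Big(\chi\alpha-\frac{\xi\gamma}{\kappa_0}\Big)\int_\Omega u_0<\frac{D_1}{C_S^2},\qquad\kappa_0=\max\Big\{\frac{D_1}{D_2},\frac{D_2}{D_1},\frac\beta\delta,\frac\delta\beta\Big\}.
\]
\end{remark}

\begin{remark}
The multiplier \eqref{symbol} explains the form of \eqref{cond}. If its real part is nonpositive for all $\lambda>0$ and $\omega\in\R$, then taking $\omega=0$ and $\omega\to\infty$ shows that $\frac{\xi\gamma}{\chi\alpha}$ is at least as large as both $\frac{D_1\lambda+\beta}{D_2\lambda+\delta}$ and its reciprocal. Letting $\lambda\to0$ and $\lambda\to\infty$ gives \eqref{cond}. So \eqref{cond} is equivalent to this sign property. We do not claim that it is necessary for the stabilization of \eqref{sys} with arbitrary mass.
\end{remark}

\end{document}
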